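\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\vol}{\mathfrak{b}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}

\title{Quantum function algebras from one-sided cofactor formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
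\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Farinati and Garc\'ia that the
FRT bialgebra becomes a coquasitriangular Hopf algebra when one inverts the
quantum determinant of a weakly graded-Frobenius algebra. The cofactor matrix
provides a right inverse of the matrix of generators, and a dimension count
with braids shows that it is a left inverse too. The argument needs neither of
the supplementary hypotheses in the original statements, so it also answers the
question of whether they can be dropped.
\end{abstract}

\section*{Introduction}

Fix a field $\Bbbk$ and a braided vector space $(V,c)$ of finite dimension
$n\geq 1$. Thus $c\in\Aut(V\ot V)$ and $c_1c_2c_1=c_2c_1c_2$, where
$c_1=c\ot\id$ and $c_2=\id\ot c$. The construction of Faddeev, Reshetikhin and
Takhtajan \cite{FRT} attaches to $(V,c)$ a coquasitriangular bialgebra $A(c)$,
generated by the entries of a matrix $\bt=(t_i^j)$. For the flip this is the
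ring of functions on $n\times n$ matrices, which acquires an antipode once the
determinant is inverted.

Building on work of Manin \cite{M} and Hayashi \cite{H}, Farinati and Garc\'ia
\cite{FG} extended this picture to every rigid braiding that admits a
\emph{weakly graded-Frobenius algebra}. Such an algebra provides a group-like
element $D\in A(c)$ and a cofactor matrix $\bT$ with $\bt\,\bT=DI$. Their main
results, \cite[Theorems 2.19 and 2.21]{FG}, state that $H(c)=A(c)[D^{-1}]$ is a
coquasitriangular Hopf algebra with $\Sa(\bt)=\bT D^{-1}$, provided that either
\begin{enumerate}
\item[$(a)$] the canonical map $A(c)\to H(c)$ is injective, or
\item[$(b)$] a second cofactor formula, with $\bt$ on the right, holds in $A(c)$.
\end{enumerate}
In \cite[Question 2.24]{FG} they ask whether the extra hypothesis is needed.

The whole difficulty is to show that the right inverse $\bu=\bT D^{-1}$ of $\bt$
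is also a left inverse. Hypothesis $(b)$ grants this. The proof under $(a)$ goes
through the rigidity of the comodule category and rests on the duality statement
\cite[Lemma 2.17]{FG}. No details are given for that lemma, and it already
contains the identity $\bu\bt=I$, see Remark \ref{rem:dual}. A proof with no
extra hypothesis was proposed in \cite{F1} and withdrawn in \cite{F2}, where the
general statement is left open. The erratum \cite{F2} settles the case of a
finite-dimensional Nichols algebra by a short argument with its
comultiplication. A weakly graded-Frobenius algebra does not come with a
comultiplication.

In this note we prove $\bu\bt=I$ directly. Coquasitriangularity gives an exchange
relation between $\bt$ and $\bu$. Since $m!$ eventually exceeds $n^{2m}$, the
braids acting on some $V^{\ot m}$ satisfy a linear relation. Multiplying it by
copies of $\bt$ on the left and of $\bu$ on the right gives
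$(I-\bu\bt)\ot Y=0$ for a non-zero scalar matrix $Y$. The result, Theorem
\ref{thm:main}, contains both theorems of \cite{FG} and assumes neither $(a)$,
nor $(b)$, nor the rigidity of $c$. The proof does not use Tannaka
reconstruction, Ore localization, the existence of a universal Hopf algebra, or
the theory of Nichols algebras. We quote only textbook facts: the
coquasitriangular structure of $A(c)$, and the basic properties of duals of
comodules.

The idea of obtaining duals from the bound $m!$ on braids is due to Etingof and
Penneys \cite{EP}, and it was developed further in \cite{McR}. Step 1 of
Proposition \ref{prop:key} is a variant of their braid argument. Their theorems
assume, respectively, that the unit object is a direct summand of some
$X\ot V$, or that the category has a weak duality functor. Neither is given
here, and Step 2 takes the place of these assumptions. The routine Lemmas
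\ref{lem:antipode}, \ref{lem:extend} and \ref{lem:cofactor} are versions of
results in \cite{F2}, \cite{H} and \cite{FG}, respectively. We prove them in
full.

Section \ref{sec:prelim} fixes the notation and treats the localization. Section
\ref{sec:main} contains the proof of the theorem, and Section \ref{sec:ex} gives
two examples.

\section{Preliminaries: $A(c)$ and its localization}\label{sec:prelim}

We write $\Delta(a)=a_{(1)}\ot a_{(2)}$. For a bialgebra $K$, the dual $K^*$ and
the spaces $\Hom(K,B)$, with $B$ an algebra, carry the convolution product. The
category of finite-dimensional left $K$-comodules is ${}^K\M$.

Lower indices of a matrix label rows and upper indices label columns. If $B$ is
an algebra and $X\in M_n(B)$, then $X_i\in M_n(\Bbbk)^{\ot m}\ot B$ denotes $X$
placed in the $i$-th slot. If $s\in M_n(\Bbbk)^{\ot2}$, then $s_i$ denotes $s$
placed in the slots $i,i+1$. Matrices in disjoint slots commute \emph{when one
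of them has scalar entries}. We use this without further comment.

\subsection{The FRT-construction}

Choose a basis $x_1,\dots,x_n$ of $V$ and write
$c(x_i\ot x_j)=\sum_{k,\ell}c_{ij}^{k\ell}\,x_k\ot x_\ell$. The matrix
$(c_{ij}^{k\ell})$, also called $c$, is invertible and satisfies the braid
equation. The algebra $A=A(c)$ has generators $t_i^j$ and relations
\begin{equation}\label{eq:FRT}
c\,\bt_1\bt_2=\bt_1\bt_2\,c .
\end{equation}
It is a bialgebra with $\Delta(t_i^j)=\sum_kt_i^k\ot t_k^j$ and
$\eps(t_i^j)=\delta_i^j$, and it coacts on $V$ by
$\lambda(x_i)=\sum_jt_i^j\ot x_j$. By \cite[Theorem VIII.6.4]{K} it is
coquasitriangular: there is a convolution-invertible form $r$ on $A\ot A$ with
$r(t_i^k,t_j^\ell)=c_{ji}^{k\ell}$ and
\begin{align}
r(aa',b)&=r(a,b_{(1)})\,r(a',b_{(2)}), & r(1,b)&=\eps(b),\tag{R1}\\
r(a,bb')&=r(a_{(2)},b)\,r(a_{(1)},b'), & r(a,1)&=\eps(a),\tag{R2}\\
r(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}&=b_{(1)}a_{(1)}\,r(a_{(2)},b_{(2)}).\tag{R3}
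\end{align}

\begin{lem}[cf.\ {\cite[\S2]{F2}}]\label{lem:antipode}
Let $f:A\to B$ be an algebra map such that $f(\bt)$ has a two-sided inverse
$\bv\in M_n(B)$. Then there is an algebra map $g:A\to B^{op}$ with $g(\bt)=\bv$
and
\begin{equation}\label{eq:conv}
f(a_{(1)})g(a_{(2)})=\eps(a)1=g(a_{(1)})f(a_{(2)})\qquad\text{for all }a\in A.
\end{equation}
In particular, $g(D)=f(D)^{-1}$ for every group-like element $D$.
\end{lem}

\begin{proof}
The matrix $c$ commutes with $f(\bt)_1f(\bt)_2$, hence with its inverse
$\bv_2\bv_1$. This is relation \eqref{eq:FRT} for $\bv$ in $B^{op}$, so $g$
exists. Since $f$ is multiplicative and $g$ is anti-multiplicative, the elements
satisfying \eqref{eq:conv} form a subalgebra. It contains the $t_i^j$.
\end{proof}

\subsection{Inverting a group-like element}

Let $D\in A$ be group-like, and let $H=A[D^{-1}]$ be obtained by adjoining a
generator $D^{-1}$ with $DD^{-1}=1=D^{-1}D$. An algebra map out of $A$ that sends
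$D$ to a unit extends uniquely to $H$. In particular $\Delta$ and $\eps$ extend,
and $H$ is a bialgebra. The canonical map $\iota:A\to H$ need not be injective,
but we usually omit it from formulas in $H$.

For $K,K'\in\{A,H\}$, an \emph{$r$-form} on $K'\ot K$ is a linear form satisfying
(R1)--(R3), where (R3) is read in $H$.

\begin{lem}[cf.\ {\cite[Theorem 3.1]{H}}]\label{lem:extend}
Let $K\in\{A,H\}$. An $r$-form on $A\ot K$ with $r(D,-)$ invertible in $K^*$
extends to an $r$-form on $H\ot K$. Likewise, an $r$-form on $K\ot A$ with
$r(-,D)$ invertible in $K^*$ extends to an $r$-form on $K\ot H$.
\end{lem}

\begin{proof}
By (R1), $a\mapsto r(a,-)$ is an algebra map $A\to K^*$. It extends to $H$, and
this defines $r$ on $H\ot K$ so that (R1) holds. Each remaining axiom has the
form $\alpha(h)y=y\beta(h)$ for a fixed $y$ and maps $\alpha,\beta$ on $H$ that
are algebra maps by (R1):
\begin{itemize}
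\item in $\Bbbk$, take $\alpha(h)=r(h,1)$, $\beta=\eps$ and $y=1$;
\item in $(K\ot K)^*$, take $\alpha(h)(b\ot b')=r(h,bb')$,
$\beta(h)(b\ot b')=r(h_{(2)},b)r(h_{(1)},b')$ and $y=1$;
\item in $\Hom(K,H)$, take $\alpha(h)(b)=r(h_{(1)},b)h_{(2)}$,
$\beta(h)(b)=h_{(1)}r(h_{(2)},b)$, and let $y$ be the natural map $K\to H$.
\end{itemize}
The solutions $h$ of such an equation form a subalgebra closed under taking
inverses. It contains $\iota(A)$, so it is all of $H$. For the second assertion,
apply the same argument to $(a,b)\mapsto r(b,a)$, which satisfies (R1)--(R3) for
the opposite comultiplications.
\end{proof}

The form $r$ of $A$ is convolution-invertible, so $r(D,-)$ has the inverse
$r^{-1}(D,-)$. From now on we regard $r$ as an $r$-form on $H\ot A$.

\section{The cofactor matrix and the antipode}\label{sec:main}

\subsection{The quantum determinant}

\begin{defi}[{\cite[Definition 2.1]{FG}}]
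A \emph{weakly graded-Frobenius algebra} for $A$ is a finite-dimensional graded
left $A$-comodule algebra $\B=\B^0\oplus\dots\oplus\B^{N}$, whose components are
subcomodules, such that $\B^0=\Bbbk$, $\B^1=V$ as comodules, $\dim\B^N=1$, and
the products $V\times\B^{N-1}\to\B^N$ and $\B^{N-1}\times V\to\B^N$ are
non-degenerate.
\end{defi}

Fix such an algebra and write $\B^N=\Bbbk\vol$. Let $\omega^1,\dots,\omega^n$ be
the basis of $\B^{N-1}$ with $x_i\omega^j=\delta_i^j\vol$. The \emph{quantum
determinant} $D$ and the \emph{cofactors} $T_k^j$ are the elements of $A$ given
by
\[
\lambda(\vol)=D\ot\vol,\qquad \lambda(\omega^j)=\sum_kT_k^j\ot\omega^k .
\]
The element $D$ is group-like. We put $H=H(c)=A[D^{-1}]$,
$u_k^j=T_k^jD^{-1}\in H$ and $\bu=(u_k^j)$.

\begin{lem}[cf.\ {\cite[Proposition 2.6]{FG}}]\label{lem:cofactor}
In $H$ one has $\bt\bu=I$ and $\Delta(u_p^q)=\sum_ku_k^q\ot u_p^k$.
\end{lem}

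\begin{proof}
Applying $\lambda$ to $x_i\omega^j=\delta_i^j\vol$ gives
$\sum_kt_i^kT_k^j=\delta_i^jD$. Coassociativity of $\lambda$ gives
$\Delta(T_p^q)=\sum_kT_k^q\ot T_p^k$. Multiply on the right by $D^{-1}$ and by
$D^{-1}\ot D^{-1}$, respectively.
\end{proof}

\begin{lem}\label{lem:exchange}
In $H$ one has $\bt_2\,c^{-1}\,\bu_2=\bu_1\,c^{-1}\,\bt_1$.
\end{lem}

\begin{proof}
Define a scalar matrix $s$ by $s_{k\ell}^{jq}=r(u_k^q,t_\ell^j)$. Apply
$r(-,t_i^j)$ to $\sum_kt_p^ku_k^q=\delta_p^q$. By (R1) we get
$\sum_{k,\ell}c_{ip}^{k\ell}s_{k\ell}^{jq}=\delta_i^j\delta_p^q$, so $s=c^{-1}$.
Now (R3) for $a=u_p^q$ and $b=t_i^j$ reads
\[
\sum_{k,\ell}u_p^k\,s_{ki}^{\ell q}\,t_\ell^j
=\sum_{k,\ell}t_i^\ell\,s_{p\ell}^{jk}\,u_k^q .
\]
The two sides are the entries of $\bu_1s\,\bt_1$ and of $\bt_2s\,\bu_2$ in row
$(p,i)$ and column $(j,q)$.
\end{proof}

\subsection{From right inverses to left inverses}

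The next statement is the heart of the proof. It concerns matrices over an
arbitrary algebra.

\begin{prop}\label{prop:key}
Let $s\in M_n(\Bbbk)^{\ot2}$ be an invertible solution of the braid equation, and
let $B$ be a $\Bbbk$-algebra. If $\bt,\bu\in M_n(B)$ satisfy
\[
\mathrm{(i)}\ \ \bt\bu=I,\qquad
\mathrm{(ii)}\ \ s\,\bt_1\bt_2=\bt_1\bt_2\,s,\qquad
\mathrm{(iii)}\ \ \bt_2\,s\,\bu_2=\bu_1\,s\,\bt_1,
\]
then $\bu\bt=I$.
\end{prop}

\begin{proof}
Let $E_m\subseteq M_n(\Bbbk)^{\ot m}$ be the subalgebra generated by
$s_1^{\pm1},\dots,s_{m-1}^{\pm1}$, with $E_1=\Bbbk I$. Then
$I\ot E_m\subseteq E_{m+1}$ is generated by $s_2^{\pm1},\dots,s_m^{\pm1}$. Put
$w_0=1$ and $w_j=s_1s_2\cdots s_j$.

\medskip
\noindent\emph{Step 1. For some $m\geq1$ there are $Y,Z_1,\dots,Z_m\in I\ot E_m$
with}
\begin{equation}\label{eq:rel}
0\neq Y=\sum_{j=1}^mZ_jw_j .
\end{equation}
We have $\dim E_m\leq n^{2m}<m!$ for large $m$. Hence
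$\dim E_{m+1}<(m+1)\dim E_m$ for some $m$, and so there is a relation
$\sum_{j=k}^mY_jw_j=0$ with $k\geq0$, $Y_j\in I\ot E_m$ and $Y_k\neq0$. The braid
relations give $w_js_i=s_{i+1}w_j$ for $1\leq i<j$. Therefore
$w_jw_k^{-1}=(s_2\cdots s_{k+1})^{-1}w_j$ for $k<j\leq m$, where the product in
brackets is empty if $k=0$. Multiplying the relation on the right by $w_k^{-1}$
gives \eqref{eq:rel} with $Y=Y_k$.

\medskip
\noindent\emph{Step 2. Conjugating the relation.} For $X\in E_{m+1}$ put
\[
\Psi(X)=\bt_2\cdots\bt_{m+1}\;X\;\bu_{m+1}\cdots\bu_2 .
\]
By (i), $\Psi(1)=1$. By (ii), $\Psi(ZX)=Z\Psi(X)$ for all $Z\in I\ot E_m$. We claim
that
\begin{equation}\label{eq:psi}
\Psi(w_j)=\bu_1\,w_j\,\bt_1\qquad\text{for }1\leq j\leq m.
\end{equation}
The factors $\bt_\ell$ with $\ell>j+1$ commute with $w_j$ and cancel by (i), so
$\Psi(w_j)=\bt_2\cdots\bt_{j+1}\,w_j\,\bu_{j+1}\cdots\bu_2$. For $j=1$ the claim is
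now (iii). For $j>1$ we use the case $j-1$ shifted by one slot, then (i), and then
(iii):
\begin{align*}
\Psi(w_j)
&=\bt_2s_1\,\big(\bt_3\cdots\bt_{j+1}\,s_2\cdots s_j\,\bu_{j+1}\cdots\bu_3\big)\,\bu_2
=\bt_2s_1\,\big(\bu_2\,s_2\cdots s_j\,\bt_2\big)\,\bu_2\\
&=(\bt_2s_1\bu_2)\,s_2\cdots s_j
=(\bu_1s_1\bt_1)\,s_2\cdots s_j
=\bu_1w_j\bt_1 .
\end{align*}
This proves \eqref{eq:psi}. Finally, apply $\Psi$ to \eqref{eq:rel}. As $Y$ and the
$Z_j$ commute with $\bu_1$ and $\bt_1$,
\[
Y=\Psi(Y)=\sum_{j=1}^mZ_j\,\bu_1w_j\bt_1=\bu_1Y\bt_1=(\bu\bt)_1\,Y .
\]
Writing $Y=I\ot Y'$, we obtain $(I-\bu\bt)\ot Y'=0$. Since $Y'$ is a non-zero
matrix over the field $\Bbbk$, it follows that $\bu\bt=I$.
\end{proof}

\subsection{Main results}

As usual, a category of comodules is \emph{tensorially generated} by some objects
if every object is a subquotient of a finite direct sum of their tensor products.

\begin{theorem}\label{thm:main}
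Let $(V,c)$ be a finite-dimensional braided vector space such that $A(c)$ admits a
weakly graded-Frobenius algebra, with quantum determinant $D$ and cofactors
$T_i^j$. Then $H(c)=A(c)[D^{-1}]$ is a coquasitriangular Hopf algebra, with
\[
\Sa(D^{-1})=D,\qquad \Sa(t_i^j)=T_i^jD^{-1}\qquad\text{for all }1\leq i,j\leq n.
\]
The category ${}^{H(c)}\M$ is rigid and tensorially generated by $V$ and
$\Bbbk D^{-1}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cofactor}, relation \eqref{eq:FRT} and Lemma \ref{lem:exchange},
Proposition \ref{prop:key} applies with $B=H$ and $s=c^{-1}$. Thus $\bu$ is a
two-sided inverse of $\bt$. Lemma \ref{lem:antipode} for $f=\iota$ gives an algebra
map $A\to H^{op}$ with $\bt\mapsto\bu$ and $D\mapsto D^{-1}$. It extends to an
algebra map $\Sa:H\to H^{op}$ with $\Sa(D^{-1})=D$. The antipode axioms hold on a
subalgebra that contains $\iota(A)$ and $D^{-1}$, so they hold on $H$.

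The form $r$ is already defined on $H\ot A$. By (R1), $r(-,D)$ has the inverse
$r(\Sa(-),D)$ in $H^*$. So Lemma \ref{lem:extend} extends $r$ to $H\ot H$. By (R1)
again, $r\circ(\Sa\ot\id)$ is its convolution inverse. Hence $H$ is
coquasitriangular.

Finite-dimensional comodules over a Hopf algebra have duals on one side, and in a
braided category a dual on one side is also a dual on the other \cite[\S7]{JS}.
Hence ${}^H\M$ is rigid. Every word in the $t_i^j$ and $D^{-1}$ is a matrix
coefficient of a tensor product $X$ of copies of $V$ and $\Bbbk D^{-1}$, so it lies
in the image of a colinear map $X\to H$. These words span $H$, and each
$M\in{}^H\M$ embeds in $H^{\dim M}$ through its coaction. Therefore $M$ is a
subquotient of a finite direct sum of such $X$.
\end{proof}

Following \cite{Sch} and \cite{FG}, let $\mathcal H(c)$ be the bialgebra generated
by the entries of two matrices $\mathfrak t$ and $\mathfrak u$, subject to
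\eqref{eq:FRT} for $\mathfrak t$ and to
$\mathfrak t\mathfrak u=I=\mathfrak u\mathfrak t$, with the matrix
comultiplication on $\mathfrak t$. We recover \cite[Corollary 2.22]{FG}, again
with no extra hypothesis.

\begin{coro}
In the setting of Theorem \ref{thm:main}, $H(c)\simeq\mathcal H(c)$ as Hopf
algebras. Moreover, $H(c)$ is the Hopf envelope of $A(c)$.
\end{coro}

\begin{proof}
By Lemma \ref{lem:antipode}, the bialgebra map $A\to\mathcal H(c)$,
$\bt\mapsto\mathfrak t$, sends $D$ to a unit. So it extends to a bialgebra map
$H\to\mathcal H(c)$. Since $\bt\bu=I=\bu\bt$, there is an algebra map in the other
direction with $\mathfrak t\mapsto\bt$ and $\mathfrak u\mapsto\bu$. The composites
fix $\bt$ and $\mathfrak t$, respectively, hence also $D^{-1}$ and $\mathfrak u$,
so they are identities. Lastly, a bialgebra map from $A$ to a Hopf algebra sends
the group-like element $D$ to a unit, and so factors uniquely through $H$.
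\end{proof}

\begin{rem}\label{rem:dual}
Let $V^*=\B^{N-1}\ot\Bbbk D^{-1}$ and $\xi^j=\omega^j\ot D^{-1}$, so that
$\lambda(\xi^j)=\sum_ku_k^j\ot\xi^k$. The evaluation
$x_i\ot\xi^j\mapsto\delta_i^j$ is colinear because $\bt\bu=I$. The only
coevaluation compatible with it is $1\mapsto\sum_i\xi^i\ot x_i$, and
\[
\lambda\Big(\sum_i\xi^i\ot x_i\Big)=\sum_{k,\ell}(\bu\bt)_k^\ell\ot\xi^k\ot x_\ell .
\]
So this evaluation makes $V^*$ a dual of $V$, as asserted in
\cite[Lemma 2.17]{FG}, exactly when $\bu\bt=I$.
\end{rem}

\begin{rem}
Of the algebra $\B$ we used only the non-degenerate colinear pairing
$V\ot\B^{N-1}\to\Bbbk\vol$. The theorem therefore holds for any non-degenerate
colinear pairing $V\ot W\to L$ of $A(c)$-comodules with $\dim L=1$.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{The flip}

Let $s$ be the flip and let $B$ be commutative. Conditions (ii) and (iii) are then
automatic, and Proposition \ref{prop:key} is the familiar fact that a right inverse
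of a square matrix over $B$ is a left inverse. Here Step 1 is explicit. If $\Alt_m$
is the antisymmetrizer of $V^{\ot m}$, then $\Alt_n\neq0$ and
\[
0=\Alt_{n+1}=(I\ot\Alt_n)\sum_{j=0}^n(-1)^jw_j .
\]
So one may take $m=n$ and $Y=I\ot\Alt_n$. For a general braiding, the dimension
count supplies a substitute for this relation.

\subsection{Bilinear forms}

Suppose that for some $\mu\in\Bbbk$ the image of $c-\mu$ is the kernel of a
non-degenerate bilinear form $V\ot V\to\Bbbk$, with matrix $\beta$. This image is a
subcomodule, since $c$ is colinear. Hence $\B=\Bbbk\oplus V\oplus\Bbbk\vol$, with
$x_ix_j=\beta_{ij}\vol$, is a weakly graded-Frobenius algebra. No assumption on the
Nichols algebra of $c$ is made. One finds $\bT=\beta\,\bt^{\mathrm{tr}}\beta^{-1}$,
and the identities $\bt\bu=I$ and $\bu\bt=I$ in $H(c)$ become
\[
\bt\,\beta\,\bt^{\mathrm{tr}}=D\beta,\qquad
\bt^{\mathrm{tr}}\,\beta^{-1}D^{-1}\,\bt=\beta^{-1}.
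\]
Setting $D=1$ gives the two relations of Dubois-Violette and Launer \cite{DVL}. The
step withdrawn in \cite{F2} was the claim that the first of these always implies
the second. Theorem \ref{thm:main} gives the second relation in $H(c)$, where the
FRT relations hold as well.

\begin{thebibliography}{McR}

\bibitem[DVL]{DVL} M. Dubois-Violette and G. Launer, \emph{The quantum group of a
non-degenerate bilinear form}, Phys. Lett. B \textbf{245} (1990), 175--177.

\bibitem[EP]{EP} P. Etingof and D. Penneys, \emph{Rigidity of non-negligible objects
of moderate growth in braided categories}, arXiv:2412.17681.

\bibitem[FRT]{FRT} L. D. Faddeev, N. Yu. Reshetikhin and L. A. Takhtajan,
\emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. \textbf{1}
(1990), 193--225.

\bibitem[F1]{F1} M. Farinati, \emph{Universal quantum (semi)groups and Hopf
envelopes}, Algebr. Represent. Theory (2022), arXiv:2008.09937.

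\bibitem[F2]{F2} M. Farinati, \emph{Universal quantum (semi)groups and Hopf
envelopes: Erratum}, arXiv:2207.03528.

\bibitem[FG]{FG} M. Farinati and G. A. Garc\'ia, \emph{Quantum function algebras from
finite-dimensional Nichols algebras}, J. Noncommut. Geom. \textbf{14} (2020),
879--911, arXiv:1805.11736.

\bibitem[H]{H} T. Hayashi, \emph{Quantum groups and quantum determinants}, J. Algebra
\textbf{152} (1992), 146--165.

\bibitem[JS]{JS} A. Joyal and R. Street, \emph{Braided tensor categories}, Adv. Math.
\textbf{102} (1993), 20--78.

\bibitem[K]{K} C. Kassel, \emph{Quantum Groups}, Graduate Texts in Mathematics 155,
Springer, 1995.

\bibitem[M]{M} Yu. I. Manin, \emph{Quantum Groups and Non-commutative Geometry}, CRM,
Universit\'e de Montr\'eal, 1988.

\bibitem[McR]{McR} R. McRae, \emph{Rigidity for pivotal braided r-categories of
moderate growth and applications to vertex operator algebras}, arXiv:2611.17732.

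\bibitem[Sch]{Sch} P. Schauenburg, \emph{On Coquasitriangular Hopf Algebras and the
Quantum Yang--Baxter Equation}, Algebra Berichte 67, Verlag Reinhard Fischer, 1992.

\end{thebibliography}

\end{document}
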